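# Polynomial Covers of Closed Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite cover is polynomial if it embeds in the trivial complex line bundle over its base. Petersen asked whether every finite cover of a closed orientable surface is polynomial. Funar and Pagotto showed that this holds in each degree $n$ once the genus $g$ is sufficiently large. We prove that $g\ge \frac12 n^3\log_2(4n)$ is enough. A cover with full symmetric monodromy is shown to be polynomial as soon as it is trivial over one handle, and hence whenever $g>\binom n2$. The question remains open in smaller genus.

## 1. Introduction

**1.1.** Let $X$ be a space, and let $P(x,z)$ be a monic polynomial in $z$ whose coefficients are continuous functions on $X$. If $P$ never has a multiple root, its zero set in $X\times\mathbb C$ is a finite cover of $X$. Around 1980, Hansen [H1], [H2] began a systematic study of these *polynomial covers*. He showed that a cover is polynomial exactly when its monodromy lifts from the symmetric group to the braid group. Thus every finite cover of a graph is polynomial, while the double cover of $\mathbb{RP}^2$ is not.

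Let $\Sigma_g$ be the closed orientable surface of genus $g$. In 1990, Petersen [P] proved that regular covers of $\Sigma_g$ with solvable group are polynomial. Whether the same is true of all finite covers of $\Sigma_g$ is known as Petersen's problem; see Melikhov [Me] for its relation to projected embeddings.

The closest earlier result is due to Funar and Pagotto [FP]. They proved that for each $n$ there is an $h_n$ such that all $n$-fold covers of $\Sigma_g$ are polynomial when $g\ge h_n$. Their approach goes through the stable classification of covers, developed by Livingston [Li] and by Dunfield and Thurston [DT]. As far as we know, no bound for $h_n$ has been given.

In this paper, we show that the threshold is polynomial in the degree.

**Theorem A.** *If $g\ge\frac12 n^3\log_2(4n)$, then every $n$-fold cover of $\Sigma_g$ is polynomial.*

**Theorem B.** *Let $E\to\Sigma_g$ be an $n$-fold cover with monodromy group $S_n$. If the cover is trivial over some one-holed torus in $\Sigma_g$, then it is polynomial. Such a torus exists whenever $g>\binom n2$.*

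These results do not settle Petersen's problem in full. They leave open the covers whose degree is large compared with the genus; see 6.5.

**1.2.** The proofs have two parts, neither of which uses the stable classification. The first produces handles over which the cover is trivial. The pigeonhole argument of [DT] finds such a handle when the genus exceeds the order of the monodromy group, which may be $n!$. In section 3, we instead fix one sheet at a time. This leaves at most $\binom n2$ nontrivial handles.

The second part spends the trivial handles. Lifts of the generators to the braid group satisfy the surface relation only up to a number of crossing changes. In section 4, we slide these crossing changes until they match in pairs, and cancel each pair with one handle. This already shows that $g\ge n^4/8$ suffices. Section 5 gives better bounds for the symmetric and alternating groups.

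Theorem B uses the uniqueness theorem of Gabai and Kazez [GK] for simple branched covers. Theorem A uses in addition Maróti's bound [Ma] for the orders of primitive groups, and so depends on the classification of finite simple groups. The bound $n^4/8$ uses neither.

*Conventions.* Permutations act on the right, and $[x,y]=xyx^{-1}y^{-1}$. The braid group $B_n$ has standard generators $\sigma_1,\dots,\sigma_{n-1}$. We write $\tau:B_n\to S_n$ for the natural surjection, and $P_n=\ker\tau$ for the pure braid group.

## 2. Polynomial covers and their monodromy

We first translate the problem into an equation in the braid group.

**2.1. The lifting criterion.** A finite cover $E\to\Sigma_g$ is polynomial if and only if some continuous function $E\to\mathbb C$ is injective on every fiber. The space of unordered $n$-tuples of distinct points of $\mathbb C$ is a $K(B_n,1)$. Hence an $n$-fold cover is polynomial if and only if its monodromy $\rho:\pi_1(\Sigma_g)\to S_n$ factors through $\tau$; see [H1], [H2].

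A standard system of generators of $\pi_1(\Sigma_g)$ turns $\rho$ into a *monodromy tuple*
$$(a_1,b_1;\dots;a_g,b_g),\qquad \prod_{i=1}^g[a_i,b_i]=1.$$
We call the pairs $(a_i,b_i)$ the *handles* of the tuple. A handle equal to $(1,1)$ is *trivial*. The tuple *lifts* if there are braids $\alpha_i,\beta_i$ with
$$\tau(\alpha_i)=a_i,\qquad \tau(\beta_i)=b_i,\qquad \prod_{i=1}^g[\alpha_i,\beta_i]=1.$$
This property does not depend on the choice of generators. It is preserved when trivial handles are appended.

**Lemma 2.2.** *Disjoint unions and composites of polynomial covers of closed surfaces are polynomial.*

*Proof.* For a disjoint union, translate the given functions so that their images are disjoint. For a composite $E_2\xrightarrow{q}E_1\to\Sigma_g$, let $f_1$ and $f_2$ be injective on the fibers of the lower and upper covers. By compactness, the values of $f_1$ at distinct points of a fiber are uniformly separated, and $f_2$ is bounded. So $f_1\circ q+\epsilon f_2$ is injective on the fibers of the composite for small $\epsilon>0$. ∎

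**2.3. Handle slides.** The following move is standard; compare [Li], [DT].

**Lemma 2.4.** *Suppose a monodromy tuple has a handle $(c,1)$, where $c$ lies in the group generated by the other handles. Then the tuple lifts if and only if it lifts after $(c,1)$ is replaced by $(1,1)$.*

*Proof.* Let $\mathsf a,\mathsf b$ be the two generators of the handle. Cut $\Sigma_g$ along a simple closed curve homotopic to $\mathsf b$, and cap off with disks $D_+$ and $D_-$ to obtain $\Sigma_{g-1}$. The monodromy factors through
$$\pi_1(\Sigma_g)/\langle\!\langle\mathsf b\rangle\!\rangle=\pi_1(\Sigma_{g-1})*\langle\mathsf a\rangle .$$
Drag $D_+$ around a loop in $\Sigma_{g-1}$, keeping $D_-$ and the basepoint fixed. This gives a homeomorphism of $\Sigma_g$. On the free product, it fixes the first factor and sends $\mathsf a$ to $\mathsf w\mathsf a$, where $\mathsf w\in\pi_1(\Sigma_{g-1})$ may be chosen at will. Take $\rho(\mathsf w)=c^{-1}$. The two tuples then describe the same cover in different generators. ∎

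## 3. Trivial handles

In this section, we concentrate the monodromy on a small number of handles.

**3.1. Fixing one sheet.** Let $S$ be the compact oriented surface of genus $g$ with one boundary component, and let $u\in\partial S$. A *geometric basis* of $\pi_1(S,u)$ is the image $\mathsf a_1,\mathsf b_1,\dots,\mathsf a_g,\mathsf b_g$ of the standard basis under a homeomorphism fixing $\partial S$. Any block of consecutive pairs is a geometric basis for a subsurface. Replacing the block by another geometric basis of that subsurface gives a geometric basis for $S$.

**Lemma 3.2.** *Let $\pi_1(S,u)$ act on a set $\Omega$ with at most $g$ elements, and let $x\in\Omega$. There is a geometric basis in which $\mathsf a_g$ and $\mathsf b_g$ both fix $x$.*

*Proof.* Realize $S$ as the double cover of a disk, branched at $2g+1$ points. Let $v$ be the other point of $S$ with the same image as $u$. Join this image to the branch points by arcs which are otherwise disjoint. Their preimages are paths $e_1,\dots,e_{2g+1}$ from $u$ to $v$.

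Since $2g+1>2|\Omega|$, three of the points $x\cdot(e_ie_1^{-1})$ coincide, say for the indices $i,j,k$. Then $e_ie_j^{-1}$ and $e_je_k^{-1}$ fix $x$. These two loops generate the fundamental group of the graph $e_i\cup e_j\cup e_k$.

A regular neighborhood $T$ of this graph is the double cover of a disk branched at three points, so it is a one-holed torus. Isotope $T$, keeping $u$ fixed, until it meets $\partial S$ in a single arc ending at $u$, on whichever side of $u$ we wish. The frontier of $T$ is then a single arc, which cuts $S$ into $T$ and a surface of genus $g-1$. By the classification of surfaces, there is a geometric basis in which $\mathsf a_g,\mathsf b_g$ generate $\pi_1(T,u)$. ∎

**Proposition 3.3.** *Let $\rho:\pi_1(\Sigma_g)\to G$ be a homomorphism, and let*
$$G=G_0\ge G_1\ge\dots\ge G_s=1,\qquad [G_{j-1}:G_j]\le m_j .$$
*Suppose $g\ge\sum_j(m_j-1)$. Then $\rho$ has a monodromy tuple in which the first $m_1-1$ handles lie in $G_0$, the next $m_2-1$ lie in $G_1$, and so on. All handles after the first $\sum_j(m_j-1)$ are trivial.*

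*Proof.* Remove an open disk from $\Sigma_g$ to obtain $S$. Let $\pi_1(S,u)$ act on the right cosets of $G_1$ in $G_0$, and let $x$ be the trivial coset. If $g\ge m_1$, Lemma 3.2 puts the last handle in $G_1$. Repeat this on the first $g-1$ handles, and continue until only $m_1-1$ handles remain. The last $g-(m_1-1)$ handles now span a subsurface with monodromy in $G_1$. Apply the same procedure to this subsurface and the subgroup $G_2$, and so on down the chain. ∎

**Example 3.4.** For $G\le S_n$, take the chain of subgroups $G\cap S_m$, for $m=n,n-1,\dots,1$. If $g\ge\binom n2$, we obtain a tuple consisting of $m-1$ handles in $G\cap S_m$ for each $m=n,\dots,2$, followed by $g-\binom n2$ trivial handles.

## 4. Cancellation of nodes

We now estimate the number of trivial handles needed to lift a given tuple.

**4.1. Nodes.** A *node* is a conjugate of $\sigma_1^{2}$ or $\sigma_1^{-2}$ in $B_n$. It has a *sign*, and a *pair* $\{i,j\}$, consisting of the two strands with nonzero linking number. Conjugation by a braid $\gamma$ preserves the sign and moves the pair by the permutation of $\gamma$. Changing the sign of one letter in a braid word multiplies the braid by a node.

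**Lemma 4.2.** *A pure braid represented by a word of length $L$ is a product of at most $L/2$ nodes.*

*Proof.* Number the strands. If the smaller strand passes over the larger at every crossing, the pure braid is trivial. The same holds if the smaller strand always passes under. One of these two diagrams is reached by changing at most $L/2$ crossings. ∎

**Lemma 4.3.** *Let $\epsilon,\epsilon'=\pm1$. In each of the following cases, the braids $x$ and $x'$ are conjugate by a pure braid:*

(i) *$x$ and $x'$ are nodes with the same sign and the same pair;*

(ii) *$x$ and $x'$ are conjugates of $\sigma_1^{\epsilon}$, and $\tau(x)=\tau(x')$;*

(iii) *$x$ and $x'$ are conjugates of $\sigma_1^{\epsilon}\sigma_2^{\epsilon'}$, and $\tau(x)=\tau(x')$.*

*Proof.* Write $x=\gamma^{-1}\theta\gamma$ and $x'=\gamma'^{-1}\theta\gamma'$, where $\theta$ is $\sigma_1^{\pm2}$, $\sigma_1^\epsilon$, or $\sigma_1^\epsilon\sigma_2^{\epsilon'}$. In cases (i) and (ii), the permutation $\tau(\gamma'\gamma^{-1})$ preserves $\{1,2\}$. It therefore equals $\tau(\kappa)$ for some $\kappa\in\langle\sigma_1,\sigma_3,\dots,\sigma_{n-1}\rangle$. In case (iii), it commutes with the $3$-cycle $\tau(\theta)$, so it equals $\tau(\kappa)$ for some $\kappa\in\langle\theta,\sigma_4,\dots,\sigma_{n-1}\rangle$.

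In every case $\kappa$ commutes with $\theta$. The braid $p=\gamma^{-1}\kappa^{-1}\gamma'$ is pure, and $p^{-1}xp=x'$. ∎

**Proposition 4.4.** *Let $\alpha_1,\beta_1,\dots,\alpha_h,\beta_h$ be braids with permutations $a_1,b_1,\dots,a_h,b_h$. Suppose that $R=\prod_{i=1}^h[\alpha_i,\beta_i]$ is a product of $M$ nodes. Then $M$ is even, and the tuple $(a_1,b_1;\dots;a_h,b_h)$ lifts after $M/2$ trivial handles are appended.*

*Proof.* Write $R=y_1\cdots y_M$, and let $G$ be the group generated by the $a_i$ and $b_i$. Nodes are pure, so the identity $yy'=y'(y'^{-1}yy')$ allows us to reorder the factors without changing their signs or pairs.

*Step 1.* We first move the pairs. Let $z$ be one of the letters $\alpha_i,\beta_i$, and write
$$R=UzVz^{-1}W,\qquad \gamma_z=UzVz^{-1}U^{-1},$$
where the words $U,V,W$ do not contain $z$. For a pure braid $y$, replacing $z$ by $U^{-1}yUz$ preserves $\tau(z)$ and changes $R$ to $[y,\gamma_z]R$. Taking $y=\gamma_z^{-1}y_1\gamma_z$, we find that $R$ becomes
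$$(\gamma_z^{-1}y_1\gamma_z)\,y_2\cdots y_M .$$
Thus the pair of any one node can be moved by $\tau(\gamma_z)$. The other pairs, all the signs, and the permutations $a_i,b_i$ are unchanged.

The permutations $\tau(\gamma_z)$ generate $G$. Indeed, put $q_i=\prod_{j<i}[a_j,b_j]$. The two letters of the $i$-th handle give
$$q_i(a_ib_ia_i^{-1})q_i^{-1}\qquad\text{and}\qquad q_i(a_ib_ia_i^{-1})(a_ib_i)^{-1}q_i^{-1}.$$
These generate $q_i\langle a_i,b_i\rangle q_i^{-1}$, and the claim follows by induction on $i$. Since $G$ is finite, they also generate it as a monoid. We may therefore assume that any two nodes whose pairs lie in the same $G$-orbit have the same pair.

*Step 2.* Next we count signs. Let $O$ be a $G$-orbit of unordered pairs. For a braid $\gamma$, label the strands by their initial positions. Let $\lambda_O(\gamma)$ be the signed number of crossings between two strands whose labels form a pair in $O$. Because $O$ is $G$-invariant, $\lambda_O$ is a homomorphism $\tau^{-1}(G)\to\mathbb Z$. Hence $\lambda_O(R)=0$.

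A node contributes twice its sign to $\lambda_O$ if its pair lies in $O$, and zero otherwise. So each pair occurs equally often with the two signs.

*Step 3.* Reorder the nodes into $M/2$ adjacent couples, each with a common pair and opposite signs. By Lemma 4.3(i), the product of a couple has the form $y\cdot py^{-1}p^{-1}=[y,p]$, with $y,p\in P_n$. Thus $R^{-1}$ is a product of $M/2$ commutators of pure braids. These serve as lifts of the trivial handles. ∎

**4.5. A first bound.** Every element of $S_m$ is the permutation of a braid word of length at most $\binom m2$. With these lifts, a handle in $S_m$ contributes at most $4\binom m2$ letters to $R$. By Lemma 4.2 and Proposition 4.4, a tuple lifts after we append one trivial handle for every four letters of $R$. Together with section 3, this gives the following.

**Theorem 4.6.** *Let $E\to\Sigma_g$ be an $n$-fold cover with monodromy group $G$, where $n\ge2$.*

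(i) *Suppose $G$ has a chain of subgroups as in Proposition 3.3, with $\sum_j(m_j-1)=h$. If $g\ge h\left(1+\binom n2\right)$, then the cover is polynomial.*

(ii) *If $g\ge n^4/8$, then the cover is polynomial.*

*Proof.* For (i), Proposition 3.3 gives $h$ handles followed by at least $h\binom n2$ trivial ones, which is enough by 4.5. For (ii), use the tuple of Example 3.4. The genus required is
$$\sum_{m=2}^n(m-1)\left(1+\binom m2\right)=\frac{n^4}{8}-\frac{n(n-2)(2n-5)}{24}\le\frac{n^4}8 .\qquad ∎$$

## 5. Symmetric and alternating monodromy

Lemma 2.4 allows a trivial handle to carry any element of the monodromy group. We now exploit this when the group contains transpositions or $3$-cycles.

**5.1. Simple branched covers.** An $n$-fold branched cover of closed connected oriented surfaces is *simple* if the monodromy around each branch point is a transposition. We use the following uniqueness theorem, conjectured by Berstein and Edmonds [BE] and proved in [GK].

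**Theorem 5.2 (Gabai–Kazez).** *Let $f,f':M\to N$ be simple branched covers of the same degree between closed connected oriented surfaces, both surjective on fundamental groups. Then there are homeomorphisms $\phi$ of $M$ and $\psi$ of $N$ with $f'\circ\phi=\psi\circ f$.*

*Proof of Theorem B.* The last assertion follows from Example 3.4. If $n\le2$, the monodromy lifts, since $B_n$ is cyclic and $H_1(\Sigma_g)$ is free abelian. So let $n\ge3$, and choose a monodromy tuple whose last handle is trivial. The first $g-1$ handles generate $S_n$; in particular $g-1\ge1$. By Lemma 2.4, we may replace the last handle by $(t,1)$, where $t=(1\,2)$.

The relation
$$\prod_{i<g}[a_i,b_i]\cdot t\cdot t=1$$
defines a simple branched cover $f$ of $\Sigma_{g-1}$ with two branch points. Define a second such cover $f'$ by the same relation, with $a_1=\tau(\sigma_1\cdots\sigma_{n-1})$ and all the other $a_i,b_i$ trivial. Both covers have monodromy group $S_n$. By the Riemann–Hurwitz formula, their total spaces are homeomorphic.

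Both are surjective on fundamental groups. Otherwise, one of them would factor through a connected unbranched cover of degree strictly between $1$ and $n$, and $S_n$ would be imprimitive. So Theorem 5.2 applies.

On the twice-punctured surface, the monodromy of $f'$ lifts to $B_n$: send the first generator to $\sigma_1\cdots\sigma_{n-1}$, the two peripheral loops to $\sigma_1$ and $\sigma_1^{-1}$, and the other generators to $1$. Transport this lift to $f$, conjugating so that the numberings of the sheets agree. We obtain lifts $\alpha_i,\beta_i$ of $a_i,b_i$, and lifts $x,x'$ of $t$, such that
$$\prod_{i<g}[\alpha_i,\beta_i]\cdot x\cdot x'=1 .$$
Moreover, $x$ and $x'$ are conjugate to $\sigma_1$ and $\sigma_1^{-1}$, in some order. By Lemma 4.3(ii), $x'=px^{-1}p^{-1}$ for a pure braid $p$. Then $xx'=[x,p]$, and $(x,p)$ is the required lift of the handle $(t,1)$. ∎

**5.3. Round braids.** For the alternating group we argue directly, using the polygon relation in the band generators of Birman, Ko, and Lee [BKL].

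View $B_n$ as the mapping class group of a disk with $n$ marked points. A *polygon* is the image of a convex polygon under an orientation-preserving homeomorphism of the disk, whose vertices are exactly the marked points it contains. Points and segments are allowed. A braid is *round* if it is the product of the positive one-step rotations of a system of disjoint polygons containing all the marked points. A round pure braid is trivial.

A *chord* of such a system is a side or diagonal of one of its polygons. A *bridge* is an arc which joins vertices of two different polygons and is otherwise disjoint from all the polygons. Let $\beta$ be round, and let $H_e$ denote the positive half twist along an arc $e$.

(a) If $e$ is a chord, then $\beta H_e^{-1}$ is round. The polygon containing $e$ splits into two disjoint polygons, each on a set of consecutive vertices, and $e$ is a bridge between them. This is the relation from [BKL].

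(b) If $e$ is a bridge, then $\beta H_e$ is round. The two polygons merge into one, which has $e$ as a chord.

Statement (b) follows from (a). Indeed, two polygons and a bridge between them are determined, up to orientation-preserving homeomorphism of a neighborhood, by their numbers of vertices.

**Lemma 5.4.** *Let $c_1,\dots,c_N$ be $3$-cycles with $c_1\cdots c_N=1$. There are braids $x_k$, each conjugate to one of the four braids $\sigma_1^{\pm1}\sigma_2^{\pm1}$, with $\tau(x_k)=c_k$ and $x_1\cdots x_N=1$.*

*Proof.* We choose the $x_k$ in turn so that every partial product is round. Suppose $\beta=x_1\cdots x_{k-1}$ is round. Write $c_k=tt'$, where the transpositions $t,t'$ have one letter in common.

Join the two letters of $t$ by a chord or a bridge $e$. By (a) or (b), $\beta'=\beta H_e^{\pm1}$ is round for a suitable sign, and $e$ is a bridge or a chord of the new system.

Now join the two letters of $t'$ by a chord or a bridge $e'$ of the new system, meeting $e$ only at their common endpoint. For a chord, this condition holds automatically. For a bridge, it can be arranged because the union of $e$ and the polygons does not separate the disk.

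Again $\beta'H_{e'}^{\pm1}$ is round for a suitable sign. The pair $(H_e,H_{e'})$ is conjugate to $(\sigma_1,\sigma_2)$, so we may set $x_k=H_e^{\pm1}H_{e'}^{\pm1}$. The full product $x_1\cdots x_N$ is round and pure, and hence trivial. ∎

**Theorem 5.5.** *If $g\ge n^3$, then every $n$-fold cover of $\Sigma_g$ with monodromy group $A_n$ is polynomial.*

*Proof.* Take the tuple of Example 3.4, whose handles are trivial after the first $h=\binom n2$. An element of $A_m$ is a product of at most $m/2$ three-cycles. Write each of $a_1,b_1,\dots,a_h,b_h$ in this way. The total number $L$ of factors satisfies
$$L\le\sum_{m=2}^n(m-1)m=\frac{n^3-n}3 .$$

Substituting into the relation $\prod_{i\le h}[a_i,b_i]=1$ gives a product of $2L$ three-cycles equal to $1$. Each factor $c$ occurs once as $c$ and once as $c^{-1}$. Apply Lemma 5.4, and let $x$ and $x'$ be the lifts of these two occurrences. Define $\alpha_i$ and $\beta_i$ to be the products of the lifts $x$ of the factors of $a_i$ and $b_i$. Then $R=\prod_{i\le h}[\alpha_i,\beta_i]$ is obtained from a trivial product of braids by replacing each $x'$ with $x^{-1}$.

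Both $x'$ and $x^{-1}$ are conjugate to braids of the form $\sigma_1^{\pm1}\sigma_2^{\pm1}$. Changing at most two signs multiplies $x'$ by at most two nodes, and yields a braid $x''$ conjugate to $x^{-1}$. By Lemma 4.3(iii), $x''=px^{-1}p^{-1}$ with $p$ pure. Hence
$$x^{-1}=[x^{-1},p]\,x''.$$

It follows that $R$ is a product of at most $2L$ nodes and of $L$ commutators $[u,p]$, where $\tau(u)$ is a $3$-cycle and $p$ is pure. The set of such commutators is closed under conjugation. It is also closed under inversion, since $[u,p]^{-1}=[u^{-1},upu^{-1}]$. Therefore
$$\prod_{i=1}^h[\alpha_i,\beta_i]\cdot\prod_{k=1}^L[u_k,p_k]$$
is a product of at most $2L$ nodes, for suitable $u_k\in\tau^{-1}(A_n)$ and $p_k\in P_n$.

By Proposition 4.4, the tuple made of the first $h$ handles, the $L$ handles $(\tau(u_k),1)$, and $L$ trivial handles lifts. The first $h$ handles generate $A_n$, so Lemma 2.4 allows us to replace each $(\tau(u_k),1)$ by a trivial handle. Since $h+2L\le n^3\le g$, the given cover is polynomial. ∎

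## 6. The main theorem and applications

**6.1. Primitive groups.** The remaining primitive groups have short stabilizer chains. Maróti [Ma, Theorem 1.1] shows that a primitive group $G\le S_n$ satisfies one of the following conditions.

1. $(A_m)^r\le G\le S_m\wr S_r$, where the wreath product acts on $r$-tuples of $k$-element subsets of $\{1,\dots,m\}$, and $n=\binom mk^r$.
2. $G$ is one of $M_{11},M_{12},M_{23},M_{24}$, in its $4$-transitive action.
3. $|G|<n^{1+\lfloor\log_2n\rfloor}$.

**Lemma 6.2.** *A primitive group $G\le S_n$ other than $A_n$ and $S_n$ has a chain of subgroups as in Proposition 3.3, with $\sum_j(m_j-1)\le n\log_2(4n)$.*

*Proof.* In cases 2 and 3, we have $|G|\le n^{\log_2(4n)}$. For the Mathieu groups, this is checked from their orders $7920$, $95040$, $10200960$, and $244823040$. Take a chain of point stabilizers, with indices $2\le m_j\le n$. The function $(m-1)/\log m$ is increasing for $m>1$, so
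$$\sum_j(m_j-1)\le\frac{n-1}{\log n}\sum_j\log m_j=(n-1)\frac{\log|G|}{\log n}\le n\log_2(4n).$$

In case 1, we may assume that $1\le k\le m/2$, and we have $(k,r)\neq(1,1)$. Let $G$ act on $r$ disjoint copies of $\{1,\dots,m\}$. Stabilize first the copies and then their points. This gives a chain with
$$\sum_j(m_j-1)\le\binom r2+r\binom m2 .$$
If $r=1$, then $k\ge2$, and the right side is at most $\binom mk=n$. If $r\ge2$, then $m^2\le n$ and $r\le\log_2n$, so the right side is at most $rn\le n\log_2n$. ∎

Put $F(n)=\frac12n^3\log_2(4n)$, an increasing function of $n$.

*Proof of Theorem A.* By Lemma 2.2, we may assume that the cover is connected, of degree $n\ge2$. It is then a composite of covers with primitive monodromy. Each of these has degree at most $n$ and a base of genus at least $g$. Using Lemma 2.2 again, we may assume that the monodromy group $G$ is primitive.

We have $F(n)\ge n^3>\binom n2$. So Theorem B applies if $G=S_n$, and Theorem 5.5 applies if $G=A_n$. In all other cases, Lemma 6.2 and Theorem 4.6(i) apply, because
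$$n\log_2(4n)\left(1+\binom n2\right)\le F(n).\qquad ∎$$

For imprimitive covers, the genus needed may be much smaller than the degree.

**Corollary 6.3.** *Let $g\ge F(d)$. Every cover of $\Sigma_g$ which is a composite of cyclic covers and of covers of degree at most $d$ is polynomial.*

*Proof.* The monodromy of a cyclic cover of a closed orientable surface factors through $\mathbb Z$, and so lifts to the braid group. Every surface in the tower has genus at least $g$. Now use Theorem A and Lemma 2.2. ∎

**Example 6.4.** Let $G\le S_d$. A chain of point stabilizers expresses any regular $G$-cover as a composite of covers of degree at most $d$. Such a cover is therefore polynomial when $g\ge F(d)$. For $G=A_d$, the degree is $n=d!/2$, and the required genus is $O((\log n)^3)$.

**6.5. The remaining cases.** Covers of the sphere are trivial, and connected covers of the torus are composites of cyclic covers. Hence they are polynomial. By Lemma 2.2, if Petersen's problem has a negative answer, then there is a counterexample with primitive monodromy. Its degree $n$ and the genus $g$ of its base must satisfy
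$$2\le g<\min\left\{\tfrac18n^4,\ \tfrac12n^3\log_2(4n)\right\}.$$
If its monodromy group is $S_n$, it must also be nontrivial over every one-holed torus.

Our arguments need trivial handles, and these do not always exist. Funar and Pagotto [FP] construct finite simple quotients of surface groups whose kernels contain no essential simple loop. We do not know whether the corresponding covers are polynomial.
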